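\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\textsc{RandomStop}}
\newcommand{\settle}{\textsc{Settle}}
\newcommand{\equalize}{\textsc{Equalize}}

\title{Exactly Fair by Stopping at Random:\\ Truthful and Envy-Free Protocols for Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cake cutting with strategic agents whose valuations can be learned only by asking them to cut and evaluate pieces. No deterministic mechanism is both truthful and proportional. Randomization and Bayesian incentive compatibility each offer a way around this impossibility, but the known mechanisms obtain exact fairness from perfect partitions, which no finite protocol can compute in general. The truthful protocols that do work with queries are only approximately fair.

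We give a protocol that is exactly truthful and exactly fair. For any number of agents with arbitrary atomless valuations, it is truthful in expectation, even against an agent who chooses her lies adaptively, and each of its outcomes is a complete envy-free allocation. It needs no prior, and its expected number of queries is finite on every instance. We also prove that this number cannot be bounded independently of the instance, even for two agents and proportionality. Envy-free cake cutting, which takes polynomially many queries with honest agents, therefore becomes finite but unbounded once truthfulness is required.
\end{abstract}

\section{Introduction}

A procedure for dividing a resource has to learn the agents' preferences by asking questions, and it has to expect that the answers will be self-serving. In cake cutting, each difficulty is well understood on its own. With honest agents, an envy-free division can be found with finitely many queries~\cite{BT95}, with a bounded number~\cite{AM16}, and even with polynomially many~\cite{Azi26}. With strategic agents who submit their entire valuations, no deterministic mechanism is truthful and proportional~\cite{BST23}, but two relaxations restore fairness. Mossel and Tamuz~\cite{MT10} and Chen et al.~\cite{CLPP13} use randomization to obtain envy-freeness and truthfulness in expectation. Gkatzelis, Psomas, Tan and Verma~\cite{GPTV23} keep determinism, and obtain proportionality and Bayesian incentive compatibility (BIC) for priors that satisfy a neutrality condition.

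Both relaxations rest on \emph{perfect partitions}, in which every piece has the same value under each of several given measures. These exist~\cite{Alo87}, and can be computed for explicitly given piecewise linear valuations~\cite{CLPP13}, but no finite protocol finds them in general~\cite{RW98}. Approximately perfect partitions give truthful protocols that are approximately fair~\cite{MT10,BM15}, and the error is inherent in that approach. If every agent receives every point of the cake with probability $1/n$, her expected value is exactly $1/n$, and then a lottery over complete envy-free allocations can contain only perfect partitions. We ask whether some protocol is nevertheless exactly truthful and exactly fair, and how many queries this takes.

\subsection{Our Contributions}

We work in the Robertson--Webb query model, with $n\ge2$ agents and arbitrary atomless valuations.

\paragraph{A finite protocol.}
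Our main result is a protocol that is truthful in expectation and always divides the entire cake without envy (\textbf{Theorem~\ref{thm:main}}). Truthfulness is strict: acting on any false valuation strictly lowers an agent's expected utility. It also holds against adaptive lies. An honest agent envies nobody, whatever the others do. The expected number of queries is finite for every profile, and it is polynomial when densities are polynomially bounded and distinct valuations are inverse-polynomially far apart. To our knowledge, no finite protocol was known that is truthful in expectation and always proportional, even for two agents. Compared with the cake-cutting mechanism of~\cite{GPTV23}, ours is randomized, but it is BIC for every prior, it is envy-free, and it needs no perfect partition.

The protocol pays the agents, in probability of receiving cake, according to an infinite sequence of scoring rules. Any two agents with different valuations are eventually separated by one of these rules, and from then on each strictly prefers her own share. That margin absorbs the error of an approximate partition. Agents who have not been separated are served by a single representative, whose cuts they then verify. The difficulty is that the number of rules needed depends on the answers, so an agent could profit from causing more of them to be consulted. We remove this incentive by stopping at a random time and dividing the weight of each rule by the probability of reaching it. Every rule then has a fixed weight in expectation, although every run consults only finitely many.

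\paragraph{No bounded protocol.}
The dependence on the instance cannot be removed. For two agents, no protocol that is truthful in expectation and always proportional has a uniform bound on its expected number of queries (\textbf{Theorem~\ref{thm:lower}}). This holds even if cake may be discarded and all densities are piecewise constant with values in $[1/2,3/2]$. Without truthfulness, two queries suffice.

\paragraph{What remains open.}
Theorem~\ref{thm:lower} rules out a family of bounded protocols for all $n$, but we do not know whether a bounded protocol exists for some fixed $n\ge3$. We also do not settle the analogous question for indivisible goods, namely whether truthfulness in expectation is compatible with complete allocations that are always envy-free up to one good when $n\geq 3$~\cite{BT25}.

\subsection{Related Work}

Kurokawa, Lai and Procaccia~\cite{KLP13} rule out deterministic truthful envy-free protocols of bounded complexity. Br\^anzei and Miltersen~\cite{BM15} prove a dictatorship theorem for deterministic protocols, and give randomized protocols that are truthful in expectation and approximately fair. Their protocols and those of~\cite{MT10} are the closest to ours. Mossel and Tamuz also use offers drawn independently of the reports to give agents with different valuations more than $1/n$ in expectation, with a perfect partition as the fallback. For indivisible goods, recent work studies mechanisms that are truthful in expectation and bound the envy~\cite{BT25} or guarantee part of the maximin share~\cite{BFM26,MTW26} in every outcome, as well as limits on such guarantees~\cite{BF26}.

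Our protocol combines several known ideas. The finite envy-free protocols for honest agents~\cite{BT95,RW97,Pik00} already turn a disagreement into a strict advantage that absorbs the error of a near-exact division. Our scores are the quadratic rule of Brier~\cite{Bri50}, made budget balanced as in~\cite{KG04}; Freeman et al.~\cite{FWVP24} connect such wagering mechanisms to truthful fair division. Random truncation with reweighting is the ``Russian roulette'' device of Monte Carlo simulation (see~\cite{RG15}), and Dughmi et al.~\cite{DHKN17} use exact sampling to obtain exact incentive compatibility in a different setting.

The incentive half of our lower bound is a discrete form of the bilateral trade arguments of~\cite{MS83,HR87}. Its query half is related to the lower bounds for approximately equitable and perfect divisions in~\cite{PW17,BN22}. We prove both halves from scratch, because we need them for randomized protocols and arbitrarily similar agents.

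\section{Preliminaries}

\textbf{Allocating a cake.}
The cake is $[0,1]$. The \emph{valuation} of agent $i\in[n]$ is an atomless Borel probability measure $v_i$ on the cake, so $F_i(z)=v_i([0,z])$ is continuous. A \emph{piece} is a finite union of intervals, and we ignore endpoints throughout. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint pieces, and is \emph{complete} if they cover the cake. It is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j$, and \emph{proportional} if $v_i(A_i)\ge1/n$ for all $i$. A complete envy-free allocation is proportional.

For a bounded function $\varphi$ on the cake we write $v_i(\varphi)=\int\varphi\,dv_i$. A \emph{fractional allocation} is a tuple $x=(x_1,\dots,x_n)$ of nonnegative functions that sum to $1$. A lottery over allocations \emph{implements} $x$ if $\Pr[y\in A_i]=x_i(y)$ for all $i$ and all but finitely many points $y$. In that case $\E[v_i(A_i)]=v_i(x_i)$ for every valuation $v_i$.

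\medskip\noindent
\textbf{Protocols.}
A protocol interacts with the agents through two kinds of queries~\cite{RW98}. For $z\in[0,1]$, the query $\Eval_i(z)$ asks for $F_i(z)$.\footnote{Some formalizations, including that of~\cite{BM15}, allow evaluations only at earlier cut points. Our protocol evaluates fixed dyadic points, so it needs the version stated here. Our lower bound applies to both versions.} For $a\in(0,1]$, the query $\Cut_i(a)$ asks for the leftmost $z$ with $F_i(z)=a$. The \emph{marks} are $0$, $1$, and the points that have been evaluated or returned by a cut. The intervals between consecutive marks are \emph{cells}. A protocol may toss coins and compute freely with the answers. When it stops, it gives each agent a union of cells.

\medskip\noindent
\textbf{Strategies and incentive compatibility.}
A \emph{strategy} chooses each answer as a possibly random function of the entire history. We require only that, at every moment, an agent's answers are consistent with some valuation; an inconsistent answer can be detected and rejected. An agent \emph{follows} a valuation if she answers every query according to it. If the protocol never stops, all utilities are $0$.

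A protocol is \emph{truthful in expectation} if, whenever the other agents follow arbitrary valuations, no strategy gives agent $i$ more expected utility than following $v_i$. It is \emph{strictly} so if following any other valuation gives her strictly less. Averaging over the others' valuations shows that such a protocol is BIC for every prior, independent or not.

\section{A Truthful and Envy-Free Protocol}\label{sec:protocol}

The following result shows that randomization is necessary, regardless of the number of queries.

\begin{theorem}[\cite{BST23}]
For two agents with piecewise constant densities, no deterministic mechanism is both truthful and proportional.
\end{theorem}

Our protocol, \rs, shows that randomization is also sufficient.

\begin{theorem}\label{thm:main}
For every $n\ge2$, \rs\ has the following properties.
\begin{enumerate}
\item It is strictly truthful in expectation.
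\item Whenever it stops, the allocation is complete, and every agent who followed her true valuation envies nobody.
\item If all agents follow valuations, it stops with probability one and its expected number of queries is finite. If these valuations have densities at most $\Lambda$, and every two of them are either equal or satisfy $\max_z|F_i(z)-F_j(z)|\ge d$, this expectation is polynomial in $n$, $\Lambda$ and $1/d$.
\end{enumerate}
\end{theorem}

\paragraph{Our Mechanism.}
Let $z_1,z_2,\ldots$ be the dyadic points of $(0,1)$ in the order $\frac12,\frac14,\frac34,\frac18,\ldots$. For $a\in[0,1]$, define the function
\[
S_k(a)=a\cdot\mathbf 1_{[0,z_k]}-\frac{a^2}{2}\cdot\mathbf 1_{[0,1]}
\]
on the cake. Since the whole cake has value $1$,
\begin{equation}\label{eq:score}
v_i(S_k(a))=\tfrac12F_i(z_k)^2-\tfrac12\bigl(a-F_i(z_k)\bigr)^2 .
\end{equation}
In round $k$, each agent $i$ answers $\Eval_i(z_k)$ with a number $a_{ik}$. Her \emph{adjustment} is
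\[
T_i^k=S_k(a_{ik})-\frac1n\sum_{j=1}^nS_k(a_{jk}).
\]
The protocol maintains a number $\rho_k$, which is the probability that its coins have let it reach round $k$. The \emph{target} of round $k$ is
\begin{equation}\label{eq:target}
x_i^k=\frac1n+\frac1{4n}\sum_{\ell\le k}\frac{T_i^\ell}{\ell^5\rho_\ell}.
\end{equation}
Agents $i$ and $j$ are in the same \emph{class} in round $k$ if $a_{i\ell}=a_{j\ell}$ for all $\ell\le k$. The \emph{margin} of round $k$ is
\begin{equation}\label{eq:margin}
\gamma_k=\min_{i,j\text{ in different classes}}\ \frac1{8n}\sum_{\ell\le k}\frac{(a_{i\ell}-a_{j\ell})^2}{\ell^5\rho_\ell},
\end{equation}
with $\gamma_k=\infty$ if there is only one class. When the margin is large enough, the protocol calls a subroutine, \settle, that tries to implement the target by a lottery over envy-free allocations. If it succeeds, the round is \emph{ready}, and a coin decides whether to use that lottery.

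\medskip
\renewcommand{\algorithmcfname}{Mechanism}
\begin{algorithm}[H]
\textbf{set} $\rho_1\gets1$\\
\For{$k\gets1,2,\ldots$}{
  \textbf{set} $a_{ik}\gets\Eval_i(z_k)$ for all $i$, and compute $x^k$, the classes and $\gamma_k$\\
  \eIf{$\gamma_k\ge1/k$ and $\settle(k)$ returns a lottery}{
    with probability $1-\bigl(\frac{k}{k+1}\bigr)^3$, draw an allocation from the lottery and \textbf{stop}\\
    \textbf{set} $\rho_{k+1}\gets\rho_k\bigl(\frac{k}{k+1}\bigr)^3$
  }{
    \textbf{set} $\rho_{k+1}\gets\rho_k$
  }
}
\caption{\rs}
\end{algorithm}
\medskip

\settle\ first cuts the cake into \emph{crumbs} that are small for everyone, and rounds the target to allocations of whole crumbs. It then corrects each such allocation with the following operation.

\medskip\noindent
\textbf{Equalize operation.}
The input is an allocation $B$ of whole crumbs and a class $C$. Let $r$ be the first member of $C$, let $\mu=\min_{j\in C}v_r(B_j)$, and let $V=\sum_iv_i$. All values of crumbs are the reported ones. For each $j\in C$, list the crumbs $c$ of $B_j$ with $v_r(c)>0$ in nondecreasing order of $V(c)/v_r(c)$. Remove them in this order, cutting the last one if necessary, until the rest of $B_j$ is worth exactly $\mu$ to $r$. The removed parts form a \emph{pool}. Agent $r$ cuts the pool into $|C|$ pieces of equal value to her, and one is added to each bundle of the class. This takes at most $2|C|$ cut queries.

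\medskip
\renewcommand{\algorithmcfname}{Subroutine}
\begin{algorithm}[H]
\textbf{set} $\eps\gets1/(13n^5k)$, and ask $\Cut_i(t\eps)$ for all $i$ and all integers $0<t<1/\eps$\\
let the crumbs be the intervals delimited by these cuts and by $0,1,z_1,\dots,z_k$\\
ask every agent to evaluate every endpoint of a crumb\\
compute the lottery over allocations $B$ of whole crumbs given by Lemma~\ref{lem:round}\\
\For{each $B$ in its support}{
  apply \equalize\ to every class, and call the result $B'$\\
  ask every agent to evaluate every point at which a cut was just made
}
\If{two agents of the same class evaluated some point differently in this call}{\Return{failure}}
\Return{the lottery that draws $B$, takes $B'$, and permutes the bundles within each class uniformly at random}
\caption{$\settle(k)$}
\end{algorithm}
\medskip

\settle\ is deterministic. It prepares and verifies all outcomes of its lottery before any of them is drawn, so a failure cannot bias the draw.

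In the next three lemmas, $v_1,\dots,v_n$ denote any valuations consistent with the answers given up to the end of round $k$. For an honest agent we may take her true valuation.

\begin{lemma}\label{lem:target}
The target $x^k$ is a fractional allocation with $x_i^k\ge3/(4n)$, and it is constant on each interval delimited by $0,1,z_1,\dots,z_k$. If $i$ and $j$ are in the same class, then $x_i^k=x_j^k$. Otherwise $v_i(x_i^k)-v_i(x_j^k)\ge\gamma_k$.
\end{lemma}

\begin{proof}
The adjustments of each round sum to zero. For every $a$, the function $S_\ell(a)$ has a value in $[0,\frac12]$ on $[0,z_\ell]$ and a value in $[-\frac12,0]$ elsewhere. Hence $|T_i^\ell|\le\frac12$ pointwise. Also $\rho_\ell\ge\prod_{t<\ell}(\frac t{t+1})^3=\ell^{-3}$. Therefore
\begin{equation}\label{eq:summable}
\frac1{4n}\sum_{\ell}\frac{|T_i^\ell|}{\ell^5\rho_\ell}\le\frac1{8n}\sum_\ell\frac1{\ell^{2}}\le\frac1{4n},
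\end{equation}
which gives the lower bound on $x_i^k$. Each $T_i^\ell$ is constant on either side of $z_\ell$, and agents of the same class have the same adjustments. Finally, $a_{i\ell}=F_i(z_\ell)$, so \eqref{eq:score} gives $v_i(T_i^\ell)-v_i(T_j^\ell)=\frac12(a_{i\ell}-a_{j\ell})^2$. Substituting in \eqref{eq:target} and comparing with \eqref{eq:margin} proves the last statement.
\end{proof}

Every crumb is worth at most $\eps$ to every agent, and $x^k$ is constant on it. The following standard vertex argument rounds the target.

\begin{lemma}\label{lem:round}
Let $N$ be the number of crumbs. The target $x^k$ is implemented by a lottery over at most $nN+1$ complete allocations $B$ of whole crumbs, each satisfying
\[
|v_i(B_j)-v_i(x_j^k)|\le n^2\eps\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Consider the polytope of fractional allocations $y$ that are constant on crumbs and satisfy $v_i(y_j)=v_i(x_j^k)$ for all $i,j$. It contains $x^k$, and is defined by nonnegativity and $N+n^2$ equations. A vertex thus has at most $N+n^2$ nonzero coordinates. Every crumb accounts for at least one, so at most $n^2$ crumbs are shared. Giving each shared crumb to a random agent, with the probabilities that the vertex specifies, implements the vertex and changes each value $v_i(y_j)$ by at most $n^2\eps$. Since $x^k$ is a convex combination of vertices, it is a convex combination of allocations with the stated property. Carath\'eodory's theorem bounds their number.
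\end{proof}

\begin{lemma}\label{lem:settle}
Suppose $\gamma_k\ge1/k$. Then $\settle(k)$ asks $O(n^9k)$ queries. If it returns a lottery, this lottery implements $x^k$, and all its outcomes are complete and envy-free. It does not fail if the members of each class follow the same valuation.
\end{lemma}

\begin{proof}
There are $N\le k+n/\eps=O(n^6k)$ crumbs, which take $O(nN)$ queries to create and evaluate. Each of the at most $nN+1$ allocations $B$ needs $O(n^2)$ further queries. This gives the query bound, and the statement about failure is immediate. Suppose now that a lottery is returned.

\emph{Implementation.} \equalize\ does not change the union of the bundles of a class $C$, so the outcomes are complete. After the random permutation, agent $i\in C$ receives a point $y$ with probability $\frac1{|C|}\sum_{j\in C}x_j^k(y)$. This equals $x_i^k(y)$ by Lemma~\ref{lem:target}.

\emph{No envy within a class.} The bundles $B'_j$, $j\in C$, have equal value to the first member $r$ of $C$. All members of $C$ evaluated every endpoint of these bundles as $r$ did, so they are all indifferent among them.

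\emph{No envy across classes.} We first show that the pool of a class $C$ is small for everyone. By Lemmas~\ref{lem:target} and~\ref{lem:round}, the values $v_r(B_j)$, $j\in C$, differ by at most $2n^2\eps$, and each is at least $\frac3{4n}-n^2\eps\ge\frac1{2n}$. The whole crumbs removed from $B_j$ are those with the smallest ratios $V(c)/v_r(c)$. The ratio of $V$ to $v_r$ on their union is therefore at most $V(B_j)/v_r(B_j)\le2n^2$, and their total $V$-value is at most $2n^2\cdot2n^2\eps$. The partially removed crumb adds at most $n\eps$. So the part removed from $B_j$ has $V$-value at most $5n^4\eps$, and the pool has $V$-value at most $5n^5\eps$.

The bundles $B_j$ and $B_j'$ differ only within the pool of $j$'s class. Together with Lemma~\ref{lem:round}, this gives
\[
|v_i(B'_j)-v_i(x_j^k)|\le6n^5\eps\qquad\text{for all }i,j.
\]
Let $i$ and $j$ be in different classes. Targets are equal within a class. So, whatever the permutations, $i$ values her own bundle at no less than $v_i(x_i^k)-6n^5\eps$, and $j$'s bundle at no more than $v_i(x_j^k)+6n^5\eps$. By Lemma~\ref{lem:target}, $v_i(x_i^k)-v_i(x_j^k)\ge1/k=13n^5\eps$. Hence $i$ does not envy $j$.
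\end{proof}

The next lemma shows that the protocol stops. Its quantitative part is proved in Appendix~\ref{app:protocol}.

\begin{lemma}\label{lem:stop}
If all agents follow valuations, there is a $k^*$ such that every round $k\ge k^*$ is ready. The protocol then stops with probability one, after $O(n^9(k^*)^2)$ queries in expectation. Under the density and distance assumptions of Theorem~\ref{thm:main}, one can take $k^*=\lceil2^{10}n\Lambda^5/d^7\rceil$.
\end{lemma}

\begin{proof}[Proof of the first two statements]
Two distinct continuous distribution functions differ at some dyadic point. Hence, from some round on, the classes are exactly the groups of agents with equal valuations. From that round on, \settle\ cannot fail, and $\gamma_k$ is positive and nondecreasing. So $\gamma_k\ge1/k$ for all large $k$, and $k^*$ exists.

For $k\ge k^*$ we have $\rho_k\le(k^*/k)^3$, which tends to $0$. By Lemma~\ref{lem:settle}, the expected number of queries is at most
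\[
O(n^9)\Bigl(\sum_{k<k^*}k+\sum_{k\ge k^*}k\,(k^*/k)^3\Bigr)=O\bigl(n^9(k^*)^2\bigr).\qedhere
\]
\end{proof}

It remains to prove truthfulness. An agent's answers affect the classes, the cuts, and which rounds are ready. We show that none of this affects her expected utility, except that she may lose by preventing the protocol from stopping.

\begin{lemma}\label{lem:truth}
\rs\ is strictly truthful in expectation.
\end{lemma}

\begin{proof}
Fix agent $i$ and the valuations followed by the others. It suffices to consider a deterministic strategy for $i$, since we can condition on her private randomness. Before the final draw, the protocol's coins decide only whether to stop. Consider the run in which every coin says to continue. Each round is finite, so this run defines infinite sequences $a_{jk}$, $\rho_k$ and $x^k$. Every actual run is an initial part of it, followed by a draw. For $j\ne i$ we have $a_{jk}=F_j(z_k)$, whatever $i$ does.

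Let $\kappa\in\{1,2,\dots\}\cup\{\infty\}$ be the round in which the protocol stops. By construction, $\Pr[\kappa\ge k]=\rho_k$. Let $x^\infty=\lim_kx^k$, which exists and is nonnegative by \eqref{eq:summable}. The same bound allows us to exchange expectation and summation in \eqref{eq:target}:
\begin{equation}\label{eq:mean}
\E[x_i^\kappa]=\frac1n+\frac1{4n}\sum_{k\ge1}\Pr[\kappa\ge k]\,\frac{T_i^k}{k^5\rho_k}
=\frac1n+\frac1{4n}\sum_{k\ge1}\frac{T_i^k}{k^5}.
\end{equation}
If $\kappa<\infty$, the lottery that is used implements $x^\kappa$ by Lemma~\ref{lem:settle}. If $\kappa=\infty$, agent $i$ has utility $0\le v_i(x_i^\infty)$. Her expected utility is therefore at most $v_i(\E[x_i^\kappa])$. By Lemma~\ref{lem:stop}, equality holds when she follows a valuation.

In \eqref{eq:mean}, her answers appear only through the terms $\frac{n-1}nS_k(a_{ik})$ of $T_i^k$. By \eqref{eq:score},
\[
v_i\bigl(\E[x_i^\kappa]\bigr)=U_i-\frac{n-1}{8n^2}\sum_{k\ge1}\frac{\bigl(a_{ik}-F_i(z_k)\bigr)^2}{k^5},
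\]
where $U_i$ does not depend on her strategy. Following $v_i$ gives her exactly $U_i$, and no strategy gives more. Any other valuation differs from $v_i$ at some $z_k$, so following it gives strictly less.
\end{proof}

Lemmas~\ref{lem:truth}, \ref{lem:settle} and~\ref{lem:stop} prove the three parts of Theorem~\ref{thm:main}, respectively.

\section{Truthful Protocols Cannot Be Bounded}\label{sec:lower}

\rs\ is slow when two agents are very similar but not identical. We now show that every truthful and proportional protocol for two agents is slow on some such instances.

\begin{theorem}\label{thm:lower}
For $n=2$, no protocol is truthful in expectation, always returns a proportional allocation, and has an expected number of queries bounded by a constant independent of the valuations. This holds even if allocations may be incomplete, and all true and pretended valuations have piecewise constant densities with values in $[1/2,3/2]$.
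\end{theorem}

\paragraph{A line of valuations.}
Let $w$ be a piecewise constant function on the cake with $|w|\le\frac12$ and $\int_0^1w=0$. Write $w(A)=\int_Aw$ and $W(z)=\int_0^zw$, and let $|A|$ be the length of a piece $A$. For $s\in[0,1]$, let $v^s$ be the valuation with density $1+sw$, so that $v^s(A)=|A|+s\,w(A)$. Define
\[
\err(A)=\max\Bigl\{\bigl||A|-\tfrac12\bigr|,\ |w(A)|\Bigr\}.
\]
A piece with small error is nearly a half for the whole line of valuations. Lemma~\ref{lem:ic} shows that a truthful protocol must find such a piece even when it questions two agents who are very close on the line. Lemma~\ref{lem:queries} shows that few queries do not suffice to find one when $w$ is random.

\begin{lemma}\label{lem:ic}
Consider a protocol for two agents that is truthful in expectation, always proportional, and stops with probability one. Fix $w$ and an integer $L\ge1$. Let $A^b$ be its random outcome on the profile $(v^{(b+1)/L},v^{b/L})$. Then
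\[
\sum_{b=0}^{L-1}\E\bigl[\min\{\err(A^b_1),\err(A^b_2)\}\bigr]\le\frac34 .
\]
\end{lemma}

\begin{proof}
For integers $0\le b<a\le L$, let $A$ be the outcome on the profile $(v^{a/L},v^{b/L})$. Let $U^1_{ab}$ and $U^2_{ab}$ be the agents' expected utilities, and put
\[
X_{ab}=\E[w(A_1)],\qquad Y_{ab}=-\E[w(A_2)],\qquad Z_{ab}=\min\{X_{ab},Y_{ab}\}.
\]
The pieces are disjoint and the allocation is proportional, so $v^{b/L}(A_1)\le\frac12\le v^{a/L}(A_1)$. This means
\[
|A_1|+\tfrac bL\,w(A_1)\ \le\ \tfrac12\ \le\ |A_1|+\tfrac aL\,w(A_1).
\]
It follows that $w(A_1)\ge0$ and $\bigl||A_1|-\frac12\bigr|\le w(A_1)$, so $\err(A_1)=w(A_1)$. In the same way $\err(A_2)=-w(A_2)$. Hence $Z_{ab}\ge0$, and it suffices to prove $\sum_bZ_{b+1,b}\le\frac34$.

Let $b<c<a$. Agent~1 with valuation $v^{(c+1)/L}$ could follow $v^{c/L}$, so $U^1_{c+1,b}\ge U^1_{cb}+X_{cb}/L$. Agent~2 with valuation $v^{(c-1)/L}$ could follow $v^{c/L}$, so $U^2_{a,c-1}\ge U^2_{ac}+Y_{ac}/L$. Sum these inequalities over $c$, and use $U^1_{b+1,b}\ge\frac12$ and $U^2_{a,a-1}\ge\frac12$. We obtain
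\[
U^1_{ab}+U^2_{ab}-1\ \ge\ \frac1L\sum_{b<c<a}(X_{cb}+Y_{ac}).
\]
On the other hand, $v^{b/L}(A_2)\le1-v^{b/L}(A_1)$ shows that the left side is at most $(a-b)X_{ab}/L$. Likewise, $v^{a/L}(A_1)\le1-v^{a/L}(A_2)$ shows that it is at most $(a-b)Y_{ab}/L$. Therefore
\begin{equation}\label{eq:rec}
(a-b)Z_{ab}\ \ge\ \sum_{b<c<a}(Z_{cb}+Z_{ac})\qquad\text{for all }0\le b<a\le L.
\end{equation}
The following claim is proved by induction in Appendix~\ref{app:lower}.

\begin{claim}\label{claim:rec}
Nonnegative numbers satisfying \eqref{eq:rec} also satisfy $Z_{L0}\ge\frac13\sum_{b=0}^{L-1}Z_{b+1,b}$.
\end{claim}

Since $\int w=0$ and $|w|\le\frac12$, every piece has $w(A)\le\frac14$. So $Z_{L0}\le\frac14$, and the lemma follows.
\end{proof}

\paragraph{A random direction.}
Fix an integer $Q\ge1$, and let $K=20Q$ and $J=KQ$. For each level $j\in\{1,\dots,J\}$ and each multiple $c$ of $2^{-j}$ in $(0,1)$, define the \emph{tent} $h(z)=\max\{0,2^{-j}-|z-c|\}$. Let
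\[
W=\sum_{\text{tents }h}\xi_h\,h,
\]
where the coefficients $\xi_h$ are independent and uniform on $[-\frac1{4J},\frac1{4J}]$, and let $w=W'$. At most two tents of each level are positive at any point, so $|w|\le\frac12$. Moreover, $w$ is piecewise constant and $W(0)=W(1)=0$. Put $\delta_t=2^{-Kt-1}$.

\begin{lemma}\label{lem:queries}
Fix $s,s'\in[0,1]$ and run any protocol on the profile $(v^s,v^{s'})$, with $w$ drawn as above. With probability at least $\frac34$, every union of cells available after the first $Q$ queries has error at least $\delta_Q$.
\end{lemma}

\begin{proof}
Fix the coins of the protocol. Let $e_t$ be the least error of a union of cells after $t$ queries; if the protocol has stopped, the cells stay as they are. Then $e_0=\frac12=\delta_0$. Fix $t<Q$ and write $\delta=\delta_t$ and $\delta'=\delta_{t+1}=2^{-K}\delta$. We bound the probability that $e_t\ge\delta$ and $e_{t+1}<\delta'$. Call the marks and cells present after $t$ queries \emph{old}.

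\emph{Candidates.} If this event occurs, query $t+1$ creates a mark $x$ inside an old cell $[z,z']$. Some piece $A$ with $\err(A)<\delta'$ then has the form $A_0\cup[z,x]$ or $A_0\cup[x,z']$, where $A_0$ is a union of other old cells. In these two cases define, respectively,
\[
(x_0,y_0)=\bigl(z+\tfrac12-|A_0|,\ W(z)-w(A_0)\bigr)
\quad\text{or}\quad
(x_0,y_0)=\bigl(z'-\tfrac12+|A_0|,\ W(z')+w(A_0)\bigr).
\]
We call these pairs \emph{candidates}. There are at most $Q$ old cells, so there are at most $2Q\,2^Q$ candidates. They are determined by the old marks and the values of $W$ at the old marks.

The inequality $\err(A)<\delta'$ says that $|x-x_0|<\delta'$ and $|W(x)-y_0|<\delta'$. Since $|w|\le\frac12$, it follows that
\begin{equation}\label{eq:hit}
|W(x_0)-y_0|\le\tfrac32\delta'.
\end{equation}
Moving $x$ to $z$ or to $z'$ turns $A$ into a union of old cells, whose error is at least $\delta$. Such a move changes the error by at most the distance moved. So $x$ is at distance more than $\delta-\delta'$ from both $z$ and $z'$. Hence $x_0$ lies in $[z,z']$, at distance at least $\delta/2$ from every old mark. Call a candidate with this property \emph{far}.

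\emph{A fresh coefficient.} Given a far candidate, take the level $j$ with $2^{-j}=\delta/4$; note that $j=Kt+3\le J$. Assign to the candidate the tent $h$ of this level whose center is nearest to $x_0$, breaking ties to the left. Then $h(x_0)\ge\delta/8$. The support of $h$ lies within distance $3\delta/8$ of $x_0$, so $h$ vanishes at every old mark.

Now fix a tent $h$ and all coefficients other than $\xi_h$. Suppose that, for one value of $\xi_h$, the tent vanishes at all old marks. Changing $\xi_h$ then leaves $W$, and both distribution functions, unchanged at these marks. The distribution functions are strictly increasing, so by induction the first $t$ queries and their answers are unchanged. The list of candidates is therefore unchanged as well.

List the candidates in a canonical order. Let $E_{r,h}$ be the event that the $r$-th candidate exists, is far, and is assigned the tent $h$. By the previous paragraph, $E_{r,h}$ does not depend on $\xi_h$, and on this event neither does the candidate $(x_0,y_0)$. Meanwhile $W(x_0)$ is an affine function of $\xi_h$ with slope at least $\delta/8$, and $\xi_h$ is uniform on an interval of length $1/(2J)$. Conditional on $E_{r,h}$, inequality \eqref{eq:hit} thus has probability at most
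\[
3\delta'\cdot\frac8\delta\cdot2J=48J\,2^{-K}.
\]
For fixed $r$, the events $E_{r,h}$ are disjoint. A union bound over the candidates and over $t<Q$ now gives
\[
\Pr[e_Q<\delta_Q]\le Q\cdot2Q\,2^Q\cdot48J\,2^{-K}=1920\,Q^4\,2^{-19Q}\le\tfrac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose such a protocol exists, and choose an integer $Q\ge1$ so that its expected number of queries is at most $Q/4$ on every profile. Let $L=2/\delta_Q$, and draw $w$ as above.

Fix $b\in\{0,\dots,L-1\}$ and consider the profile $(v^{(b+1)/L},v^{b/L})$. By Markov's inequality, the protocol asks more than $Q$ queries with probability at most $\frac14$. Its pieces are unions of cells. So, by Lemma~\ref{lem:queries}, with probability at least $\frac12$ over $w$ and the coins, both pieces have error at least $\delta_Q$.

The sum in Lemma~\ref{lem:ic}, averaged over $w$, is therefore at least $L\delta_Q/2=1$. But that lemma bounds it by $\frac34$ for every $w$, a contradiction.
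\end{proof}

\appendix

\section{Missing proofs from Section~\ref{sec:protocol}}\label{app:protocol}

\begin{proof}[Proof of the last statement of Lemma~\ref{lem:stop}]
We may assume $d\le1\le\Lambda$. Choose an integer $m\ge0$ with $\Lambda/d\le2^m\le2\Lambda/d$. Suppose $v_i\ne v_j$. The function $F_i-F_j$ is $\Lambda$-Lipschitz, and its absolute value is at least $d$ at some point. At the nearest multiple of $2^{-m}$, its absolute value is at least $d-\Lambda2^{-m-1}\ge d/2$. This multiple is neither $0$ nor $1$, so it equals $z_\ell$ for some $\ell\le2\Lambda/d$.

Hence, for $k\ge2\Lambda/d$, the classes are the groups of agents with equal valuations, and \settle\ cannot fail. Since $\rho_\ell\le1$, equation \eqref{eq:margin} gives
\[
\gamma_k\ \ge\ \frac1{8n}\cdot\frac{(d/2)^2}{(2\Lambda/d)^5}\ =\ \frac{d^7}{2^{10}n\Lambda^5}.
\]
Every $k\ge2^{10}n\Lambda^5/d^7$ satisfies both $k\ge2\Lambda/d$ and $\gamma_k\ge1/k$, so round $k$ is ready.
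\end{proof}

\section{Missing proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Claim~\ref{claim:rec}]
Write $d_c=Z_{c+1,c}$, and for $b<a$ put
\[
D_{ab}=\sum_{c=b}^{a-1}d_c,\qquad G_{ab}=\frac{D_{ab}}3+\frac{d_b+d_{a-1}}6 .
\]
We show $Z_{ab}\ge G_{ab}$ by induction on $\ell=a-b$. The claim then follows from $G_{L0}\ge D_{L0}/3$.

For $\ell=1$ we have $Z_{b+1,b}=G_{b+1,b}+d_b/3$. Let $\ell\ge2$. For $b<c<a$,
\[
G_{cb}+G_{ac}=G_{ab}+\frac{d_{c-1}+d_c}6 .
\]
The sum in \eqref{eq:rec} contains the terms $Z_{b+1,b}$ and $Z_{a,a-1}$, which exceed the corresponding values of $G$ by $d_b/3$ and $d_{a-1}/3$. Applying the induction hypothesis to the other terms, we get
\[
\ell Z_{ab}\ \ge\ (\ell-1)G_{ab}+\frac{2D_{ab}-d_b-d_{a-1}}6+\frac{d_b+d_{a-1}}3\ =\ \ell\,G_{ab}.\qedhere
\]
\end{proof}

\end{document}
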